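\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\vv}{\varepsilon}
\newcommand{\Bb}{\mathscr B_b(\R^d)}
\allowdisplaybreaks

\title{\bf Sharp Criteria for Harnack Inequalities of Stochastic Equations Driven by L\'evy Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when Harnack inequalities hold, uniformly in the drift, for stochastic equations on $\R^d$ with one-sided Lipschitz drift and subordinate Brownian noise. In terms of the Bernstein function $B$ of an arbitrary subordinator, we give a necessary and sufficient condition for the log-Harnack inequality, and compute the critical time for the Harnack inequality with any power $p>1$. For complete Bernstein functions, the inequality with $p=1$ holds if and only if $B$ is not linear and $\int_1^\infty \frac{\dd r}{rB(r)}<\infty$. In particular, for $\alpha$-stable noise and every $\alpha\in(0,2)$ we obtain
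$P_Tf(y)\le (1+C|x-y|/(T\wedge1)^{1/\alpha})^{d+\alpha}P_Tf(x)$, with optimal exponents. The constants depend on the dimension, and this is shown to be unavoidable.
\end{abstract}

\section{Introduction}

The Harnack inequality with power \cite{W97} and the log-Harnack inequality \cite{RW} compare the laws of a Markov process started from two different points. For diffusions they follow from a one-sided Lipschitz condition on the drift, with constants that involve no other property of the drift. F.-Y. Wang and J. Wang \cite{WW} obtained such inequalities for equations driven by subordinate Brownian motion, under moment conditions on the subordinator. The purpose of this paper is to find the exact conditions.

Let $W$ be a standard Brownian motion on $\R^d$. Let $S\not\equiv0$ be a subordinator with L\'evy measure $\mu$ and Bernstein function $B$, so that $\E\e^{-rS(t)}=\e^{-tB(r)}$. Let $V$ be a locally bounded measurable process on $\R^d$ with $V_0=0$. The three processes are independent. The L\'evy measure of $W_{S(\cdot)}$ has the density
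$$\nu(z)=\int_0^\infty(2\pi s)^{-d/2}\e^{-|z|^2/(2s)}\mu(\dd s).$$
As in \cite{WW}, we study the equation
\begin{equation}\label{E}
X_t=x+\int_0^tb_s(X_s)\,\dd s+\int_0^t\sigma_s\,\dd W_{S(s)}+V_t,\qquad t\in[0,T],
\end{equation}
where $b$ and $\sigma$ are measurable, and $b$ is locally bounded and continuous in the space variable. We assume that for some $\kappa\ge1$ and all $t\in[0,T]$:
\begin{enumerate}
\item[{\bf (H1)}] $\|\sigma_t\|\le\kappa$ and $\|\sigma_t^{-1}\|\le\kappa$;
\item[{\bf (H2)}] $\langle b_t(x)-b_t(y),x-y\rangle\le\kappa|x-y|^2$ for $x,y\in\R^d$.
\end{enumerate}
These are the hypotheses of \cite{WW} on a bounded time interval. We call $b$ \emph{dissipative} if the left side of {\bf (H2)} is nonpositive. The equation has a unique solution $X_t(x)$, and we write $P_Tf(x)=\E f(X_T(x))$. For dissipative $b$, the main theorem of \cite{WW} gives, for strictly positive $f\in\Bb$ and $p>1$,
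\begin{align}
P_T\log f(y)&\le\log P_Tf(x)+\tfrac12\kappa^2|x-y|^2\,\E[S(T)^{-1}],\label{WW1}\\
|\nabla P_Tf|^2&\le\kappa^2\{P_Tf^2-(P_Tf)^2\}\,\E[S(T)^{-1}],\label{WW2}\\
(P_Tf(y))^p&\le P_Tf^p(x)\Big(\E\exp\Big[\frac{p\kappa^2|x-y|^2}{2(p-1)^2S(T)}\Big]\Big)^{p-1},\label{WW3}
\end{align}
where $|\nabla\cdot|$ is the local Lipschitz constant. For $\alpha$-stable noise with $\alpha<1$, the right side of \eqref{WW3} is infinite. Subordinate semigroups had been treated in a similar way in \cite{GRW}. The later extensions to anisotropic noise \cite{WZ}, fractional noise \cite{DS} and McKean--Vlasov equations \cite{DH} also condition on the time-change, and so also require negative moments of it.

More is known for special drifts. For linear equations, F.-Y. Wang \cite{W14} used the Mecke formula to prove power and log-Harnack inequalities under lower bounds on the L\'evy measure. For linear time-homogeneous equations with an $\alpha$-stable component, J. Wang \cite{JW} proved
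\begin{equation}\label{JW}
P_Tf(y)\le C\Big(1+\frac{|x-y|}{(T\wedge1)^{1/\alpha}}\Big)^{d+\alpha}P_Tf(x).
\end{equation}
Menozzi and Zhang \cite{MZ} established two-sided heat kernel bounds and a logarithmic gradient estimate for stable noise, which may be multiplicative. Their results yield \eqref{JW} when $b$ has linear growth and is $\beta$-H\"older with $\beta>(1-\alpha)^+$, with a constant depending on the H\"older norm. For driftless symmetric stable-like operators with measurable kernels, see Liao and Weidner \cite{LW}. None of these results covers drifts such as $-|x|^2x$, or $-|x|^{\beta-1}x$ with $0<\beta\le1-\alpha$. Under {\bf (H2)} alone, we know of no earlier Harnack inequality with a power for $\alpha<1$, or with $p=1$ for any $\alpha$.

Section 2 states the criteria. Their sufficiency is proved in Section 3. Section 4 proves their necessity and discusses the role of the dimension.

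\section{Main Results}

For $p>1$ let $q=p/(p-1)$ and define the \emph{critical time}
\begin{equation}\label{Tp}
T_p=\frac d2\,\limsup_{N\to\infty}\int_N^{N^q}\frac{\dd r}{rB(r)}\in[0,\infty].
\end{equation}
We define $T_1$ by the same formula with $N^q=\infty$. Thus $T_1=0$ if $\int_1^\infty\frac{\dd r}{rB(r)}<\infty$, and $T_1=\infty$ otherwise. For $p=1$ only, we also need a condition on the large jumps:
\begin{enumerate}
\item[{\bf (H3)}] There are $c>0$ and $m,a\ge0$ such that $\nu(z)\ge c/w(|z|)$ for $|z|\ge1$, where $w(r)=(1+r)^m\e^{ar}$.
\end{enumerate}
Below, $C$, $c$ and the function $\Psi$ depend only on $d,B,T,\kappa,p$ and the constants in {\bf (H3)}. They do not otherwise depend on $b,\sigma$ or $V$.

\begin{thm}\label{T1}
Assume {\bf (H1)} and {\bf (H2)}. Let $x,y\in\R^d$, and let $f\in\Bb$ be strictly positive.
\begin{enumerate}
\item[$(1)$] If $\int_1^\infty\e^{-TB(r)}\frac{\dd r}r<\infty$, then
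$$P_T\log f(y)\le\log P_Tf(x)+\Psi(|x-y|).$$
\item[$(2)$] If $p>1$ and $T>T_p$, then
$$(P_Tf(y))^p\le P_Tf^p(x)\,\e^{\Psi(|x-y|)}.$$
\item[$(3)$] If {\bf (H3)} holds and $\int_1^\infty\frac{\dd r}{rB(r)}<\infty$, then for every $T>0$,
$$P_Tf(y)\le w(C|x-y|)\,P_Tf(x),\qquad|\nabla P_Tf|\le C\,P_Tf.$$
\end{enumerate}
In $(1)$ and $(2)$, $\Psi(h)\le C(1+h^2)$ and $\lim_{h\to0}\Psi(h)=0$.
\end{thm}

\begin{thm}\label{T2}
Let $\sigma=I$, $V=0$ and $x\ne y$.
\begin{enumerate}
\item[$(1)$] If $\int_1^\infty\e^{-TB(r)}\frac{\dd r}r=\infty$ and $b=0$, then $P_T\log f(y)-\log P_Tf(x)$ is not bounded above over strictly positive $f\in\Bb$.
\item[$(2)$] If $p\ge1$ and $T<T_p$, then
$$\sup_{b,f}\frac{(P_Tf(y))^p}{P_Tf^p(x)}=\infty,$$
where $f\in\Bb$ is strictly positive and $b$ ranges over bounded dissipative drifts that are Lipschitz in space.
\end{enumerate}
\end{thm}

\paragraph{Remark 2.1.} (1) Since $\log(1+1/s)=\int_0^\infty\e^{-sr}(1-\e^{-r})\frac{\dd r}r$, the condition in Theorem \ref{T1}(1) is equivalent to
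\begin{equation}\label{logm}
\E\log(1+1/S(T))<\infty,
\end{equation}
whereas \eqref{WW1} needs $\E[1/S(T)]<\infty$.

(2) For $p>1$, we have $T_p=0$ if and only if $B(r)/\log r\to\infty$; see \eqref{Dbeta} below. So the uniform Harnack inequality with power holds at all times exactly under the Hartman--Wintner condition. In particular it holds if $B(r)\ge cr^\theta$ for large $r$ and some $\theta>0$. The corollary to the main theorem of \cite{WW} requires $\theta>\frac12$.

(3) For the gamma subordinator, $B(r)=\log(1+r)$, the log-Harnack inequality holds for all $T>0$, and
$$T_p=\frac d2\log\frac p{p-1}.$$
When $b=0$, $\sigma=I$ and $V=0$, the transition density is a Bessel kernel, of order $|z|^{2T-d}$ at the origin for $T<d/2$ and with exponential tails. From this one reads off the smaller critical time $d/(2p)$, including for $p=1$. Hence dissipative drifts can destroy the Harnack inequality of the noise, and Theorem \ref{T1} cannot follow from a comparison with the driftless equation.

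(4) Condition {\bf (H3)} holds for every complete Bernstein function that is not linear. Indeed, $\mu$ then has a nonzero completely monotone density, which is at least $c\e^{-c's}$. Integrating over $s\in[|z|,|z|+1]$ in the formula for $\nu$ gives {\bf (H3)}. For general $B$ some tail condition is needed. If $b=0$ and $\sigma=I$, $V=0$, iterating the inequality with $p=1$ along a segment gives $\PP(|W_{S(T)}-z|\le1)\ge c\e^{-C|z|}$. This is false if $\mu$ has bounded support, and in particular if $B$ is linear.

(5) Two points are left open. We do not decide the endpoint $T=T_p$. Nor do we claim that {\bf (H3)} is the weakest possible tail condition when $B$ is not complete.

\medskip
For stable noise, scaling makes the dependence on time explicit.

\begin{cor}\label{C}
Let $B(r)=c_0r^{\alpha/2}$ with $c_0>0$ and $\alpha\in(0,2)$, and assume {\bf (H1)} and {\bf (H2)}. There is $C=C(d,\alpha,c_0,\kappa)$ such that for all $T>0$, $x,y\in\R^d$ and nonnegative $f\in\Bb$,
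\begin{equation}\label{St}
P_Tf(y)\le\Big(1+\frac{C|x-y|}{(T\wedge1)^{1/\alpha}}\Big)^{d+\alpha}P_Tf(x),\qquad
|\nabla P_Tf|\le\frac{C}{(T\wedge1)^{1/\alpha}}P_Tf.
\end{equation}
If $b$ is dissipative, $T\wedge1$ can be replaced by $T$.
\end{cor}

\paragraph{Remark 2.2.} (1) Let $H$ be the first factor in \eqref{St}. By Jensen's inequality, $(P_Tf(y))^p\le HP_Tf^p(x)$ for all $p\ge1$, and $P_T\log f(y)\le\log P_Tf(x)+\log H$. The exponents are optimal for every $p\ge 1$. To see this, take $b=0$, $\sigma=I$, $V=0$, and let $f$ be the indicator of the ball with centre $y$ and radius $T^{1/\alpha}$. Then $P_Tf(y)\ge c$, while $P_Tf^p(x)\le C(1+|x-y|/T^{1/\alpha})^{-d-\alpha}$ by the usual bounds on the stable density.

(2) The corollary applies to every L\'evy noise whose L\'evy measure dominates $c|z|^{-d-\alpha}\dd z$, because the excess can be included in $V$, as observed in \cite{WW}. Unlike \eqref{JW}, its factor tends to $1$ as $y\to x$.

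(3) In contrast to \eqref{WW1}--\eqref{WW3}, our constants depend on $d$ and on the upper bound for $\|\sigma\|$. Proposition \ref{dim} shows that no dimension-free improvement of \eqref{WW3} exists.

\section{Proofs of Theorem \ref{T1} and Corollary \ref{C}}

The idea is to stop giving the two solutions the same subordinator. We divide time into blocks. As soon as $S$ increases by more than $\vv$ in a block, the Gaussian Harnack inequality allows us to spread the solution from $y$ over a ball of radius $\sqrt\vv$. The solution from $x$ can reach this ball by a single jump, at a cost of order $\vv^{-d/2}$. If $S$ increases by less, we try again in the next block with a smaller $\vv$. The higher cost is offset by the small probability of the earlier failures, and balancing the two produces \eqref{Tp}.

The use of an extra jump goes back to \cite{W14}. For $p=1$ we follow the classical pattern of a weak Harnack inequality combined with local boundedness; see \cite{LW} and its references for the nonlocal theory. The integral $\int^\infty\frac{\dd r}{rB(r)}$ is familiar from Coulhon's criterion for ultracontractivity \cite{Co}.

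By Jensen's and H\"older's inequalities, the two-point inequalities of Theorem \ref{T1} survive averaging over $V$. So we may take $V$ deterministic. Then $\e^{-\kappa t}(X_t-V_t)$ solves \eqref{E} with $V=0$, coefficient $\e^{-\kappa t}\sigma_t$, and the dissipative drift $\e^{-\kappa t}b_t(\e^{\kappa t}z+V_t)-\kappa z$. After enlarging $\kappa$, \emph{we therefore assume in the proof of Theorem \ref{T1} that $V=0$ and $b$ is dissipative.}

Let $P_{s,t}$ be the transition operators and $\phi_{s,t}$ the flow of $\dot z=b_t(z)$. Put $x_t=\phi_{0,t}(x)$ and $h=|x-y|$. From $\E\e^{-rS(\delta)}=\e^{-\delta B(r)}$ we obtain
\begin{equation}\label{sb}
\e^{-\delta B(r)}-\e^{-r\vv}\le\PP(S(\delta)\le\vv)\le\e^{1-\delta B(1/\vv)},\qquad\delta,\vv,r>0.
\end{equation}

\subsection{The case of a deterministic time-change}

Let $\ell$ be nondecreasing and c\`adl\`ag. Let $X^\ell_{s,t}(z)$ be the solution with $\ell$ in place of $S$, started from $z$ at time $s$, and let $P^\ell_{s,t}$ be its transition operator. Put $\tau=\ell(t)-\ell(s)$ and $\Delta=X^\ell_{s,t}(z)-\phi_{s,t}(z)$. Note that $\Delta=0$ if $\tau=0$.

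\begin{lem}\label{L1}
The maps $X^\ell_{s,t}$ and $\phi_{s,t}$ are $1$-Lipschitz. If $\tau>0$, then for $\gamma>1$ and nonnegative $f\in\Bb$,
\begin{gather}
P^\ell_{s,t}f(z)\le\big(P^\ell_{s,t}f^\gamma(z')\big)^{1/\gamma}\exp\Big[\frac{\kappa^2|z-z'|^2}{2(\gamma-1)\tau}\Big],\label{GH}\\
\E\exp\big[|\Delta|^2/(4\kappa^2\tau)\big]\le2^{d/2}.\label{GM}
\end{gather}
\end{lem}

\begin{proof}
The first assertion follows from dissipativity. For the rest, assume $s=\ell(0)=0$. We fill in the jumps of $\ell$ by setting
$$\theta(u)=\inf\{r\ge0:r+\ell(r)\ge u\},\qquad\zeta(u)=u-\theta(u).$$
Both functions are nondecreasing and $1$-Lipschitz, and $(\theta,\zeta)(r+\ell(r))=(r,\ell(r))$. Hence $X^\ell_{0,t}(z)=\hat X_{t+\tau}$, where $\hat X$ is the continuous solution of
$$\dd\hat X_u=b_{\theta(u)}(\hat X_u)\,\dd\theta(u)+\sigma_{\theta(u)}\,\dd W_{\zeta(u)},\qquad\hat X_0=z.$$

Inequality \eqref{GH} is due to \cite[Section 3]{WW}, whose coupling applies directly to $\hat X$. Push the copy started from $z$ towards the copy started from $z'$, at speed $|z-z'|/\tau$ with respect to $\dd\zeta$, until they meet. By dissipativity they meet by time $t+\tau$. The push shifts $W$ by a drift of norm at most $\kappa|z-z'|/\tau$ on $[0,\tau]$. So its Girsanov density $Z$ satisfies
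$$\E Z^{\gamma/(\gamma-1)}\le\exp\Big[\frac{\gamma\kappa^2|z-z'|^2}{2(\gamma-1)^2\tau}\Big],$$
and H\"older's inequality gives \eqref{GH}.

For \eqref{GM}, let $G(v,\xi)=\E\exp[|\xi+\kappa W_{\tau-v}|^2/(4\kappa^2\tau)]$. This function solves the backward heat equation for $\kappa W$. It is convex in $\xi$ and increasing in $|\xi|$. By It\^o's formula, dissipativity and $\sigma\sigma^*\le\kappa^2I$, the process $G(\zeta(u),\hat X_u-\phi_{0,\theta(u)}(z))$ is a nonnegative supermartingale. It starts at $G(0,0)=2^{d/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}(1) and (2)}

If $\mu=0$, then $S$ is deterministic and both assertions follow from \eqref{WW1} and \eqref{WW3}. So assume $\mu\ne0$.

\begin{lem}\label{L2}
There are $a_0,C>0$ such that for every nonnegative $f\in\Bb$,
$$\int_0^T\int_{\R^d}P_{t,T}f(z)\,\e^{-a_0|z-x_t|^2}\,\dd z\,\dd t\le CP_Tf(x).$$
\end{lem}

\begin{proof}
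Choose $0<s_1<s_2$ with $\lambda:=\mu([s_1,s_2])>0$. Let $S^\circ$ be $S$ with its jumps of size in $[s_1,s_2]$ removed, and let $X^\circ$ be the corresponding solution from $x$. The strong Markov property at the first removed jump gives
$$P_Tf(x)\ge\int_0^T\e^{-\lambda t}\,\E\int_{\R^d}P_{t,T}f(z)\,g_t(z-X_t^\circ)\,\dd z\,\dd t,$$
where $g_t$ is the density of $\int_{[s_1,s_2]}N(0,s\sigma_t\sigma_t^*)\,\mu(\dd s)$. With $a_0=\kappa^2/s_1$ we have $g_t(z)\ge c\e^{-a_0|z|^2/2}$. Thus
$$g_t(z-X^\circ_t)\ge c\,\e^{-a_0|z-x_t|^2}\e^{-a_0|X_t^\circ-x_t|^2}.$$
Choose $s_3$ with $\PP(S^\circ(T)\le s_3)\ge\frac12$. On this event, \eqref{GM} gives $\E[|X^\circ_t-x_t|^2\mid S^\circ]\le C$. By Jensen's inequality, $\E\e^{-a_0|X_t^\circ-x_t|^2}\ge c$, and the lemma follows.
\end{proof}

\begin{prp}\label{P}
Let $\gamma>1$ and $\vv_0=1\wedge(32a_0\kappa^2)^{-1}$. Let $\eta,\delta_k,\vv_k>0$, $1\le k\le n$, satisfy $\eta+\sum_{k=1}^n\delta_k\le T$ and $\sum_{k=1}^n\vv_k\le\vv_0$. Put $\pi_0=1$ and $\pi_k=\prod_{j=1}^k\PP(S(\delta_j)\le\vv_j)$. Then for every Borel set $A$,
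\begin{equation}\label{block}
P_T1_A(y)\le\pi_n+C\e^{Ch^2}\Big(1+\sum_{k=1}^n\frac{\pi_{k-1}}{(\eta\,\vv_k^{d/2})^{1/\gamma}}\Big)\big(P_T1_A(x)\big)^{1/\gamma},
\end{equation}
where $C$ depends only on $d,B,T,\kappa$ and $\gamma$.
\end{prp}

\begin{proof}
Write $Y=X(y)$ and $J(t)=\int P_{t,T}1_A(z)\e^{-a_0|z-x_t|^2}\dd z$. Fix $t_0\in(0,\eta)$ and set $t_k=t_{k-1}+\delta_k$. Define
$$\Omega_0=\{S(t_0)\le\vv_0\},\qquad\Omega_k=\Omega_{k-1}\cap\{S(t_k)-S(t_{k-1})\le\vv_k\}.$$
Then $\PP(\Omega_k)\le\pi_k$. Since $S(T)>\vv_0$ outside $\Omega_0$, \eqref{GH} and Jensen's inequality give
\begin{equation}\label{b0}
\PP(Y_T\in A,\ \Omega_0^c)\le C\e^{Ch^2}(P_T1_A(x))^{1/\gamma}.
\end{equation}

Let $1\le k\le n$ and $s=t_{k-1}$. By the Markov property,
$$\PP(Y_T\in A,\ \Omega_{k-1}\setminus\Omega_k)=\E[1_{\Omega_{k-1}}v(Y_s)],$$
where $v(z)=\E[P^S_{s,T}1_A(z);\,S(t_k)-S(s)>\vv_k]$. If $|z'-z|\le\sqrt{\vv_k}$, then \eqref{GH} and Jensen's inequality give $v(z)^\gamma\le CP_{s,T}1_A(z')$. Averaging over such $z'$, we get
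$$v(z)\le C\big(\vv_k^{-d/2}J(s)\big)^{1/\gamma}\e^{2a_0|z-x_s|^2}.$$
On $\Omega_{k-1}$ we have $S(s)\le2\vv_0$. Moreover $|Y_s-x_s|\le|Y_s-\phi_{0,s}(y)|+h$. By \eqref{GM} and the choice of $\vv_0$,
$$\E\big[\e^{2a_0|Y_s-x_s|^2}\,\big|\,S\big]\le2^{d/2}\e^{4a_0h^2}\quad\text{on }\Omega_{k-1}.$$
Therefore
\begin{equation}\label{bk}
\PP(Y_T\in A,\ \Omega_{k-1}\setminus\Omega_k)\le C\e^{Ch^2}\pi_{k-1}\big(\vv_k^{-d/2}J(t_{k-1})\big)^{1/\gamma}.
\end{equation}
Add \eqref{b0}, the bounds \eqref{bk}, and $\PP(\Omega_n)\le\pi_n$. Then average over $t_0\in(0,\eta)$. By Jensen's inequality and Lemma \ref{L2}, the average of $J(t_{k-1})^{1/\gamma}$ is at most $(C\eta^{-1}P_T1_A(x))^{1/\gamma}$. This proves \eqref{block}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(1) and (2)]
(a) Under either hypothesis $B$ is unbounded, so $S(T)>0$ a.s. By \eqref{GH}, $P_T(y,\cdot)$ then has a density $R$ with respect to $P_T(x,\cdot)$. Let $A_r=\{R>r\}$ and $H(r)=P_T1_{A_r}(y)$, so that $P_T1_{A_r}(x)\le H(r)/r$. Young's inequality for the entropy and H\"older's inequality give
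\begin{align}
P_T\log f(y)&\le\log P_Tf(x)+\int_1^\infty H(r)\,\frac{\dd r}r,\label{H1}\\
(P_Tf(y))^p&\le P_Tf^p(x)\Big(1+(q-1)\int_1^\infty r^{q-2}H(r)\,\dd r\Big)^{p-1}.\label{H2}
\end{align}
Applying \eqref{GH} with $\gamma=2$ to bound the total variation distance for each path of $S$, we also have
\begin{equation}\label{TV}
(1-r^{-1})H(r)\le P_T1_{A_r}(y)-P_T1_{A_r}(x)\le\E\big[1\wedge(\e^{\kappa^2h^2/S(T)}-1)^{1/2}\big].
\end{equation}
The right side tends to $0$ as $h\to0$. We shall bound $H$ by functions that make the integrals in \eqref{H1} and \eqref{H2} converge, uniformly for $h\le1$. Then \eqref{TV} and dominated convergence give $\Psi(0+)=0$.

(b) For (1), apply Proposition \ref{P} to $A_r$, for large $r$, with
$$n=1,\qquad\gamma=2,\qquad\eta=\vv_1=\vv:=r^{-1/(d+2)},\qquad\delta_1=T-\vv.$$
By concavity $\vv B(1/\vv)\le B(1)$, so \eqref{sb} gives $\pi_1\le C\e^{-TB(1/\vv)}$. Since $P_T1_{A_r}(x)\le1/r$, we obtain
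$$H(r)\le C\exp[-TB(r^{1/(d+2)})]+C\e^{Ch^2}r^{-1/4}.$$
Together with $H\le1$, this bounds the integral in \eqref{H1} by $C(1+h^2)$.

(c) For (2), put $\beta(s)=B(\e^{2s/d})$. Then
\begin{equation}\label{Tbeta}
T_p=\limsup_{D\to\infty}\int_D^{qD}\frac{\dd s}{\beta(s)}.
\end{equation}
The integral is at least $(q-1)D/\beta(qD)$, and hence
\begin{equation}\label{Dbeta}
\limsup_{D\to\infty}D/\beta(D)\le pT_p.
\end{equation}
Choose $q'>q$, $n\ge1$ and $\eta>0$ such that
$$T_p+pT_p\Big(q'-q+\frac{q'-1}n\Big)<T-\eta.$$
For $D>0$ and $1\le k\le n$ set
$$L=\frac{(q'-1)D}n,\qquad s_k=D+(k-1)L,\qquad\vv_k=\e^{-2s_k/d},\qquad\delta_k=\frac L{\beta(s_k)}.$$
Since $\beta$ is increasing,
$$\sum_{k=1}^n\delta_k\le\frac L{\beta(D)}+\int_D^{q'D}\frac{\dd s}{\beta(s)}\le\Big(\frac{q'-1}n+q'-q\Big)\frac D{\beta(D)}+\int_D^{qD}\frac{\dd s}{\beta(s)}.$$
So Proposition \ref{P} applies for all large $D$. By \eqref{sb}, $\pi_k\le\e^{n-kL}$, and therefore $\pi_{k-1}\vv_k^{-d/(2\gamma)}\le\e^{n+D/\gamma}$. Thus
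$$P_T1_A(y)\le C\e^{-(q'-1)D}+C\e^{Ch^2}\big(\e^DP_T1_A(x)\big)^{1/\gamma}.$$
After enlarging $C$, this holds for all $D\ge0$.

Fix $\gamma>1$ so close to $1$ that $p':=\gamma q'/(q'-1)<p$. Choose $D$ with $\e^{-q'D}=P_T1_A(x)$, letting $D\to\infty$ if this probability vanishes. We obtain
$$P_T1_A(y)\le C\e^{Ch^2}(P_T1_A(x))^{1/p'}.$$
For $A=A_r$ this yields $H(r)\le C\e^{Ch^2}r^{-1/(p'-1)}$. As $1/(p'-1)>q-1$, assertion (2) follows from \eqref{H2}.
\end{proof}

\subsection{Proofs of Theorem \ref{T1}(3) and Corollary \ref{C}}

\begin{proof}[Proof of Theorem \ref{T1}(3)]
(a) \emph{Splitting the noise.} Write $S=S'+S''$, where $S''$ collects the jumps larger than $1$. Let $\nu',\nu''$ be the corresponding parts of $\nu$, and let $\tilde B$ be the Bernstein function of $S'$. Since $B-\tilde B$ is bounded, $\int_1^\infty\frac{\dd r}{r\tilde B(r)}<\infty$.

For $|z|\ge1$ we have $\nu'(z)\le C\e^{-|z|^2/4}$, and $\nu''$ is radially decreasing. So {\bf (H3)} implies $\nu''(z)\ge c/w(|z|)$ for all $z$. Put $w_1(r)=w(\kappa r)$. This function is increasing, and
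$$w_1(r+r')\le w_1(r)w_1(r').$$
By {\bf (H1)}, the jump intensity of $\int\sigma\,\dd W_{S''}$ is at least $g(z)=c/w_1(|z|)$ at every time. Hence, in law, this process is the sum of a compound Poisson process $\Pi$ with L\'evy density $g$ and an independent remainder. We condition on the remainder and absorb it in the drift, as we did with $V$. It thus suffices to treat the equation
$$\dd X_t=b_t(X_t)\,\dd t+\sigma_t\,\dd W_{S'(t)}+\dd\Pi_t$$
with dissipative $b$. We keep the notation $P_{s,t}$, $\phi_{s,t}$, $x_t$ for this equation, and write $Q_{s,t}$ for the transition operators without $\Pi$. Let $\lambda=\int g<\infty$ and
$$u_t=P_{t,T}f,\qquad G_t(z)=\int u_t(z+z')g(z')\,\dd z'.$$
Conditioning on the first jump of $\Pi$ after time $s$ gives
\begin{equation}\label{Du}
u_s=\e^{-\lambda(t-s)}Q_{s,t}u_t+\int_s^t\e^{-\lambda(r-s)}Q_{s,r}G_r\,\dd r,\qquad0\le s\le t\le T.
\end{equation}

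(b) \emph{A lower bound for $u_0(x)$.} Define
$$\omega_t(z)=w_1(|z-x_t|),\quad M(t)=\sup_z\frac{u_t(z)}{\omega_t(z)},\quad J(t)=\int\frac{u_t(z)}{\omega_t(z)}\,\dd z,\quad\mathcal I=\int_0^TJ(t)\,\dd t.$$
Note that $M(t)\le\|f\|_\infty$. Submultiplicativity of $w_1$ gives
\begin{equation}\label{GJ}
cJ(t)/\omega_t\le G_t\le CJ(t)\,\omega_t.
\end{equation}
By Lemma \ref{L1}, $\omega_t(X^\ell_{s,t}(z))\le\omega_s(z)w_1(|\Delta|)$. Also $k|\Delta|\le|\Delta|^2/(4\kappa^2\tau)+k^2\kappa^2\tau$ for any $k>0$, so \eqref{GM} yields
\begin{equation}\label{wt}
P^\ell_{s,t}\omega_t^j\le C\e^{C\tau}\omega_s^j,\qquad Q_{s,t}\omega_t^j\le C\omega_s^j,\qquad j=1,2.
\end{equation}
The second bound uses that $S'$ has exponential moments of all orders. In particular $Q_{0,t}(1/\omega_t)(x)\ge1/Q_{0,t}\omega_t(x)\ge c$. Now \eqref{Du}--\eqref{wt} imply
\begin{equation}\label{low}
\mathcal I\le Cu_0(x),\qquad\e^{-\lambda T}Q_{s,t}u_t\le u_s\le Q_{s,t}u_t+C\mathcal I\,\omega_s.
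\end{equation}

(c) \emph{One block.} Let $t=s+\delta\le T$, $\vv\in(0,1]$ and $|z'-z|\le\sqrt\vv$. We split $Q_{s,t}u_t(z)=\E P^{S'}_{s,t}u_t(z)$ according to the size of $\tau=S'(t)-S'(s)$.

By \eqref{wt} and \eqref{sb}, the event $\{\tau\le\vv\}$ contributes at most $C_1\e^{-\delta\tilde B(1/\vv)}M(t)\omega_s(z)$. On $\{\tau>\vv\}$, \eqref{GH} with $\gamma=\frac32$ and the Cauchy--Schwarz inequality give
$$P^{S'}_{s,t}u_t(z)\le C\big(P^{S'}_{s,t}u_t(z')\big)^{1/3}\big(P^{S'}_{s,t}u_t^2(z')\big)^{1/3}.$$
By H\"older's inequality, \eqref{wt} and \eqref{low}, this event contributes at most
$$C\,u_s(z')^{1/3}\big(M(t)\omega_s(z)\big)^{2/3}.$$
The average of $u_s$ over the ball $\{|z'-z|\le\sqrt\vv\}$ is at most $C\vv^{-d/2}J(s)\omega_s(z)$. Averaging over $z'$ and using \eqref{low} again, we find
$$M(s)\le C\mathcal I+C_1\e^{-\delta\tilde B(1/\vv)}M(t)+C\big(\vv^{-d/2}J(s)\big)^{1/3}M(t)^{2/3}.$$
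Fix $L>0$ with $C_1\e^{-L}\le2^{-d-2}$. By Young's inequality,
\begin{equation}\label{it}
M(s)\le2^{-d-1}M(s+\delta)+C\mathcal I+C\vv^{-d/2}J(s)\qquad\text{if }\delta=L/\tilde B(1/\vv).
\end{equation}

(d) \emph{Iteration.} The integral condition is equivalent to $\sum_k1/\tilde B(4^k)<\infty$. So we can fix $k_0$ such that $\vv_k=4^{-k-k_0}$ and $\delta_k=L/\tilde B(1/\vv_k)$ satisfy $\sum_{k\ge0}\delta_k\le T/2$. Iterating \eqref{it} and using that $M$ is bounded, we obtain
$$M(s)\le C\mathcal I+C\sum_{k=0}^\infty2^{-k}J\Big(s+\sum_{j<k}\delta_j\Big),\qquad s\le T/2.$$
The integral of the right side over $[T/4,T/2]$ is at most $C\mathcal I$. Hence there is $s_*\in[T/4,T/2]$ with
\begin{equation}\label{M}
M(s_*)\le C\mathcal I\le Cu_0(x).
\end{equation}
Applying \eqref{low} and \eqref{wt} on $[0,s_*]$, we conclude that
\begin{equation}\label{far}
u_0(y)\le Cw_1(h)\,u_0(x).
\end{equation}

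(e) \emph{Small distances.} We have
$$\frac{\log r}{\tilde B(r)}\le2\int_{\sqrt r}^r\frac{\dd v}{v\tilde B(v)}\to0\quad\text{as }r\to\infty.$$
Therefore $\E[1/S'(T/4)]=\int_0^\infty\e^{-T\tilde B(r)/4}\dd r<\infty$. Consider \eqref{Du} with $s=0$ and $t=s_*$. For the first term, \eqref{WW2}, \eqref{wt} and \eqref{M} give
$$|\nabla Q_{0,s_*}u_{s_*}|(x)\le C\big(Q_{0,s_*}u_{s_*}^2(x)\big)^{1/2}\le Cu_0(x).$$
Denote the second term by $U$. Since $G_r(z')\le w_1(|z-z'|)G_r(z)$ and the solution maps are $1$-Lipschitz, we have $U(z')\le w_1(|z-z'|)U(z)$ for all $z,z'$. Hence $|\nabla U|\le CU\le Cu_0$.

As $x$ is arbitrary, $|\nabla u_0|\le Cu_0$ everywhere, and so $u_0(y)\le\e^{Ch}u_0(x)$. Use this for $h\le1$ and \eqref{far} for $h\ge1$. Since $\log w$ is concave, unbounded and vanishes at $0$, the explicit form of $w$ gives
$$\min\{\e^{Ch},\,Cw(\kappa h)\}\le w(C'h)$$
for $C'$ large enough. This proves the Harnack inequality. The gradient estimate for the original equation follows from it by letting $y\to x$.
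\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Here $\nu(z)=c|z|^{-d-\alpha}$, so Theorem \ref{T1}(3) applies with $w(r)=(1+r)^{d+\alpha}$. This gives the case $T=1$. The case $T>1$ follows by conditioning on $V$ and writing $P_T=P_1P_{1,T}$.

For any $T$, the process $(T^{-1/\alpha}X_{tT})_{t\in[0,1]}$ solves an equation of the form \eqref{E} with the same subordinator, coefficient $\sigma_{tT}$ and drift $T^{1-1/\alpha}b_{tT}(T^{1/\alpha}\,\cdot)$. This drift satisfies {\bf (H2)} if $T\le1$, and for every $T$ if $b$ is dissipative. Applying the case $T=1$ to it completes the proof.
\end{proof}

\section{Sharpness}

To prove Theorem \ref{T2}(2) we build a shrinking trap, which the solution from $y$ is unlikely to leave compared with the chance that the solution from $x$ enters it. We may assume $y=0$. Given $\delta_k,\rho_k>0$ with $\sum_{k=1}^n\delta_k=T$, consider the Markov chain
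$$Z_k=\Phi_k(Z_{k-1}+\xi_k),\qquad\Phi_k(z)=(1-\rho_k/|z|)^+z,\quad\Phi_k(0)=0,$$
where the $\xi_k$ are independent and $\xi_k$ has the law of $W_{S(\delta_k)}$. Put
$$F_k(z)=\PP(Z_n=0\mid Z_k=z),\qquad\varpi_k=\prod_{j=1}^k\PP(|\xi_j|\le\rho_j).$$

\begin{lem}\label{L4}
We have $F_0(0)\ge\varpi_n$ and
\begin{equation}\label{trap}
F_0(x)\le F_0(0)\,|x|^{-d}\sum_{k=1}^n\frac{2^{dk}\rho_k^d}{\varpi_k}.
\end{equation}
Moreover, if the supremum in Theorem $\ref{T2}(2)$ equals $H<\infty$, then $F_0(0)^p\le HF_0(x)$.
\end{lem}

\begin{proof}
We have $F_n=1_{\{0\}}$ and $F_{k-1}(z)=\E(F_k\circ\Phi_k)(z+\xi_k)$. Convolution with a centred isotropic Gaussian preserves radially nonincreasing functions, so every $F_k$ is radially nonincreasing. Considering the event that the chain stays at $0$ up to step $k$, we get $F_0(0)\ge\varpi_kF_k(0)$.

Let $v_d$ be the volume of the unit ball. Split the integral of $F_k\circ\Phi_k$ at $|z|=2\rho_k$. Outside this sphere $\Phi_k$ is injective with Jacobian at least $2^{1-d}$. Hence
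$$\|F_{k-1}\|_{L^1}=\|F_k\circ\Phi_k\|_{L^1}\le v_d(2\rho_k)^dF_k(0)+2^{d-1}\|F_k\|_{L^1}.$$
Since $\|F_n\|_{L^1}=0$ and $v_d|x|^dF_0(x)\le\|F_0\|_{L^1}$, iteration gives \eqref{trap}.

For the last assertion, let $t_k=\delta_1+\dots+\delta_k$, $\eta>0$ and $0<\iota<\min_k\delta_k$. Take
$$b_t(z)=-\sum_{k=1}^n\frac{\rho_k}\iota\,1_{(t_k-\iota,t_k]}(t)\,\frac z{|z|\vee\eta}.$$
This drift is bounded and Lipschitz in $z$. It is dissipative because $z/(|z|\vee\eta)$ is the gradient of a convex function.

As $\iota\to0$, the oscillation of $W_{S(\cdot)}$ over the intervals $(t_k-\iota,t_k]$ tends to $0$ in probability. By Gronwall's lemma, $X_T$ converges in law to the endpoint of the chain in which $\Phi_k$ is replaced by the time-one map of $\dot z=-\rho_kz/(|z|\vee\eta)$. That map is within $\eta$ of the $1$-Lipschitz map $\Phi_k$. Letting $\eta\to0$, we see that the Harnack inequality with constant $H$ holds for $Z_n$ and strictly positive $f\in C_b(\R^d)$. Now let $f$ decrease to $1_{\{0\}}$.
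\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(1) Let $f_N(z)=1+N\wedge|z-y|^{-d/2}$. The centred isotropic Gaussian densities are uniformly bounded on $\{|z|\ge|x-y|/2\}$, so $\sup_NP_Tf_N(x)<\infty$. If $P_T\log f_N(y)$ were also bounded, we would have $\E\log^+(1/|W_{S(T)}|)<\infty$. Since $W_{S(T)}$ has the law of $\sqrt{S(T)}\,W_1$, this implies \eqref{logm}, contrary to the hypothesis.

(2) Suppose that the supremum is $H<\infty$. Fix $\vartheta\in(0,1)$ with $\vartheta^2T_p>T$, and then $L\ge1$ with $\e^{(1-\vartheta)L}\ge2^{d+3}$. For $D>0$ let $s_k=D+(k-1)L$, and recall that $\beta(s)=B(\e^{2s/d})$. We claim that for some arbitrarily large $D$ there is $n$ with
\begin{equation}\label{choice}
\sum_{k=1}^n\frac{\vartheta L}{\beta(s_k)}\ge T,\qquad(p-1)nL\le\vartheta D+(p-1)L.
\end{equation}
If $p=1$, the series diverges because $T_1=\infty$, so any large $n$ will do. If $p>1$, take $n=\lceil\vartheta(q-1)D/L\rceil$. Then the second inequality holds. Since $1/\beta$ is decreasing, the sum is at least
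$$\vartheta\int_D^{D+\vartheta(q-1)D}\frac{\dd s}{\beta(s)}\ge\vartheta^2\int_D^{qD}\frac{\dd s}{\beta(s)}.$$
By \eqref{Tbeta}, this exceeds $T$ along a sequence $D\to\infty$. The claim follows.

Choose $0<\delta_k\le\vartheta L/\beta(s_k)$ with sum $T$, and set
$$\vv_k=2L\e^{-2s_k/d},\qquad\rho_k=\sqrt{2d\vv_k}.$$
The lower bound in \eqref{sb}, with $r=\e^{2s_k/d}$, gives
$$\PP(S(\delta_k)\le\vv_k)\ge\e^{-\vartheta L}-\e^{-2L}\ge\tfrac12\e^{-\vartheta L}.$$
By Chebyshev's inequality, $\PP(|\xi_k|\le\rho_k)\ge\frac14\e^{-\vartheta L}$. Consequently $\varpi_n\ge\e^{-nL}$ and
$$\frac{2^{dk}\rho_k^d}{\varpi_k}\le(4dL)^{d/2}\e^{L-D}\big(2^{d+2}\e^{-(1-\vartheta)L}\big)^k\le(4dL)^{d/2}\e^{L-D}\,2^{-k}.$$
Lemma \ref{L4} and \eqref{choice} now yield
$$\e^{-\vartheta D-(p-1)L}\le F_0(0)^{p-1}\le H\,\frac{F_0(x)}{F_0(0)}\le H|x|^{-d}(4dL)^{d/2}\e^{L-D}.$$
Since $\vartheta<1$, this is impossible for large $D$.
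\end{proof}

Finally, we show that \eqref{WW3} can be improved only by letting the constant depend on $d$.

\begin{prp}\label{dim}
Let $b=0$, $\sigma=I$, $V=0$, $p>1$ and $h>0$. Suppose that $H<\infty$ is such that $(P_Tf(y))^p\le HP_Tf^p(x)$ holds in every dimension, for $|x-y|=h$ and all strictly positive $f\in\Bb$. Then
$$H\ge\Big(\E\exp\Big[\frac{ph^2}{2(p-1)^2S(T)}\Big]\Big)^{p-1}.$$
In particular, no such $H$ exists for $\alpha$-stable noise with $\alpha<1$.
\end{prp}

\begin{proof}
Take $x=0$, $y=he_1$ and $f(z)=F\big(z_1,\frac1{d-1}\sum_{i\ge2}z_i^2\big)$, where $F$ is bounded, continuous and strictly positive. Let $d\to\infty$. By the law of large numbers, the inequality passes to the laws of $(h+\sqrt{S(T)}\,\xi,S(T))$ and $(\sqrt{S(T)}\,\xi,S(T))$, where $\xi$ is an independent standard normal variable. By approximation it extends to all bounded measurable $F\ge0$.

This forces $S(T)>0$ a.s. By duality, $H\ge(\E R^q)^{p-1}$, where $R$ is the density of the first law with respect to the second. Conditioning on $S(T)$ gives $\E R^q=\E\exp[q(q-1)h^2/(2S(T))]$, which is the stated bound.

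For $B(r)=c_0r^{\alpha/2}$ and $\lambda>0$, apply \eqref{sb} with $\vv=(TB(r)+1)/r$ to get
$$\E\e^{\lambda/S(T)}\ge(1-\e^{-1})\exp\Big[\frac{\lambda r}{TB(r)+1}-TB(r)\Big].$$
If $\alpha<1$, the right side tends to infinity as $r\to\infty$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Co} T. Coulhon, \emph{Ultracontractivity and Nash type inequalities}, J. Funct. Anal. 141 (1996), 510--539.
\bibitem{DH} C.-S. Deng, X. Huang, \emph{Harnack inequalities for McKean--Vlasov SDEs driven by subordinate Brownian motions}, arXiv:1911.01768.
\bibitem{DS} C.-S. Deng, R. L. Schilling, \emph{Harnack inequalities for SDEs driven by time-changed fractional Brownian motions}, Electron. J. Probab. 22 (2017), no. 71.
\bibitem{GRW} M. Gordina, M. R\"ockner, F.-Y. Wang, \emph{Dimension-independent Harnack inequalities for subordinated semigroups}, Potential Anal. 34 (2011), 293--307.
\bibitem{LW} N. Liao, M. Weidner, \emph{Time-insensitive nonlocal parabolic Harnack estimates}, arXiv:2409.20097.
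\bibitem{MZ} S. Menozzi, X. Zhang, \emph{Heat kernel of supercritical nonlocal operators with unbounded drifts}, arXiv:2012.14775.
\bibitem{RW} M. R\"ockner, F.-Y. Wang, \emph{Log-Harnack inequality for stochastic differential equations in Hilbert spaces and its consequences}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. 13 (2010), 27--37.
\bibitem{W97} F.-Y. Wang, \emph{Logarithmic Sobolev inequalities on noncompact Riemannian manifolds}, Probab. Theory Related Fields 109 (1997), 417--424.
\bibitem{W14} F.-Y. Wang, \emph{Derivative formula and Harnack inequality for linear SDEs driven by L\'evy processes}, arXiv:1104.5531.
\bibitem{WW} F.-Y. Wang, J. Wang, \emph{Harnack inequalities for stochastic equations driven by L\'evy noise}, J. Math. Anal. Appl. 410 (2014), 513--523; arXiv:1212.0405.
\bibitem{JW} J. Wang, \emph{Harnack inequalities for Ornstein--Uhlenbeck processes driven by L\'evy processes}, arXiv:1105.2958.
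\bibitem{WZ} L. Wang, X. Zhang, \emph{Harnack inequalities for SDEs driven by cylindrical $\alpha$-stable processes}, arXiv:1310.3927.
\end{thebibliography}

\end{document}
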